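\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cantor}{\{0,1\}^\NN}
\newcommand{\A}{\mathcal{A}}
\newcommand{\turdeg}{\deg_T}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\peb}{{\bullet}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Turing degrees of limit sets of cellular automata:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit set of a cellular automaton gathers the configurations that have an
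infinite past. Borello, Cervelle and Vanier proved that for every effectively
closed set, there is a one-dimensional cellular automaton whose limit set has
exactly the same Turing degrees, apart from the computable one, which is always
present. We give a short proof of this theorem. Their sparse grid and their
reversible, self-checking Turing machine are replaced by an ordinary counter
machine running forwards and a three-state maximum rule.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) acts on a line of finite-state cells by applying one
local rule everywhere at once. Some configurations can only be seen during the
first steps of an evolution. The others, which can be seen arbitrarily late,
form the limit set $\Omega(\A)$ of the automaton~$\A$.

Limit sets were studied by Culik, Pachl and Yu~\cite{CPY89}, and
Kari~\cite{Kar92,Kar94} showed that their non-trivial properties are
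undecidable. One may also ask how hard their individual points are to compute.
Two restrictions are easy to see: a limit set is effectively closed, and it
contains a uniform, hence computable, configuration. Jeandel and
Vanier~\cite{JV13} showed that two-dimensional subshifts of finite type realize
the Turing degrees of any effectively closed set with a computable point.
Borello, Cervelle and Vanier~\cite{BCV14} then did the same for limit sets, so
that there is no further restriction on their degrees:

\begin{maintheorem}[\cite{BCV14}]\label{mainthm}
Let $S\subseteq\cantor$ be effectively closed. Then some one-dimensional
cellular automaton $\A$ satisfies
\[
  \turdeg\Omega(\A)=\turdeg S\cup\{\zero\}.
\]
\end{maintheorem}

Their proof draws a self-vanishing sparse grid with a system of signals, and
routes through it a Turing machine running backwards in time. This machine has
to be reversible~\cite{Ben73} and to recheck its own computation
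forever~\cite{Hoo66,KO08}. The proof given here needs no grid, no reversibility
and no such robust machine. The only result it imports is that counter machines
compute all partial computable functions. The automaton has radius~$2$, and its
rule is given in full.

Several ingredients come from earlier work. From~\cite{BCV14} we keep the
ideas that the member of $S$ is chosen by the infinite past, that it is written
sparsely (as in~\cite{JV13}), and that the two sides of a signal are marked
differently. We also keep their killer state, a classical tool~\cite{Kar92}.
Counter machines were used to compute inside countable subshifts, and to build
complex limit sets of CAs on such subshifts, by Salo and
T\"orm\"a~\cite{ST12,ST13}; our machine layer is a simulation of that kind. The
maximum rule is, up to a shift and a renaming of states, a three-state version
of the well-known Min automaton (see for instance~\cite{DG18}). What we add is
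the use of this rule to record the past of a machine.

Section~\ref{prelim} fixes the definitions. Section~\ref{requirements} explains
what the construction has to achieve, and Section~\ref{construction} gives it
and proves Theorem~\ref{mainthm}. Section~\ref{CB} draws a consequence for
Cantor-Bendixson ranks.

\section{Preliminary definitions}\label{prelim}

Let $Q$ be a finite set of states. A \emph{configuration} is a map
$c:\ZZ\to Q$. A \emph{cellular automaton} of radius $r$ is a map
$\A:Q^\ZZ\to Q^\ZZ$ of the form $\A(c)(i)=\delta(c(i-r),\dots,c(i+r))$, where
$\delta$ is its \emph{local rule}. A \emph{site} $(i,t)$ is the cell $i$ at
time~$t$. Intervals are intervals of integers, and $[a,b]$ is empty if $b<a$.

We will also use local rules that define a map $F:X\to X$ on a closed
shift-invariant set $X\subseteq Q^\ZZ$. The \emph{limit set} of $F$ is
\[
  \Omega(F)=\bigcap_{t\in\NN}F^t(X).
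\]
For a CA, $X=Q^\ZZ$. A \emph{past} of $c$ is a sequence $(c^t)_{t\leq0}$ in $X$
with $c^0=c$ and $F(c^{t-1})=c^t$ for all $t\leq 0$. By compactness, $c$ belongs
to $\Omega(F)$ if and only if it has a past.

Two sequences are \emph{Turing equivalent} if each can be computed with the
other as an oracle. The equivalence class of $x$ is its \emph{Turing degree}
$\turdeg x$, and $\zero$ is the degree of computable sequences. For a set $S$,
we write $\turdeg S$ for the set of degrees of its members. Configurations are
regarded as sequences by listing the cells in the order $0,1,-1,2,-2,\dots$;
shifting does not change their degree. Call a configuration \emph{trivial} if
it is constant on some left half-line and constant on some right half-line. A
trivial configuration is computable, and its image under a local rule is trivial.

Write $x|_k$ for the prefix of length $k$ of $x$. A set $S\subseteq\cantor$ is
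\emph{effectively closed} if there is a computable set $T\subseteq\{0,1\}^*$,
closed under prefixes, such that $S=\{x: x|_k\in T\text{ for all }k\}$.

A \emph{counter machine} has counters $1,\dots,d$ with values in $\NN$, and a
finite set $P$ of states containing $\qin$ and $\qout$. Each state other than
$\qout$ carries an instruction of one of two forms:
\begin{itemize}
\item $\mathrm{inc}(j,q')$: add $1$ to counter $j$ and go to $q'$;
\item $\mathrm{dec}(j,q',q'')$: if counter $j$ is positive, subtract $1$ from
it and go to $q'$; otherwise go to $q''$.
\end{itemize}

\begin{theorem}[{\cite{SS63}, \cite[Chapter~11]{Min67}}]\label{minsky}
For every partial computable function $f$ on $\NN$, there is a counter machine
which, started in $\qin$ with counters $(n,0,\dots,0)$, reaches $\qout$ if and
only if $f(n)$ is defined, and then has counters $(f(n),0,\dots,0)$.
\end{theorem}

The usual statement leaves the result in a designated counter. The form above
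follows by adding loops that empty the other counters and move the result to
counter~$1$.

\section{Requirements of the construction}\label{requirements}

This section is only motivation. There are three things to arrange.
\begin{itemize}
\item \emph{The past must choose a member of $S$.} We use a machine that
repeats a single task: given a word, check that it lies in $T$ and erase its
last letter. If it has done so infinitely many times, then the words it has
handled are prefixes of a member $x$ of $S$. Nothing has to run backwards. The
word is kept in a counter, so each configuration of the machine is computable.

\item \emph{The present must remember this choice, and nothing else.} At each
repetition the machine releases some ink, which spreads to the right at speeds
between $1$ and~$2$. Seen backwards in time, a bounded stain shrinks, so it
cannot have existed forever and must come from the machine. Thus no unchecked
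information comes in from infinity. Stains may overlap and hide one another.
However, their ages grow so fast that infinitely many of them have a visible
right end, and each such end spells out a prefix of~$x$.

\item \emph{Ill-formed configurations must add no degree.} A killer state erases
them, and the cells that it spares always form an interval.
\end{itemize}

\section{The construction}\label{construction}

Fix $S$ and a set $T$ defining it as above. For $w\in\{0,1\}^*$, let $\code w$
be the integer written $1w$ in base~$3$, so that $\code w\geq3^{|w|}$. Define a
partial computable function $f$ by
\[
  f(\code{wb})=\code w\qquad\text{for } b\in\{0,1\}\text{ and } wb\in T,
\]
and leave it undefined elsewhere. A \emph{chain} is a sequence
$(n_k)_{k\in\NN}$ with $f(n_{k+1})=n_k$ for all~$k$. Since $T$ is closed under
prefixes, the chains are exactly the sequences
\begin{equation}\label{eq:chain}
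  n_k=\code{x|_{\ell+k}},\qquad\text{with } x\in S \text{ and } \ell\in\NN.
\end{equation}
Fix a counter machine for $f$, as given by Theorem~\ref{minsky}.

\subsection{A machine with an infinite past}\label{machine}

The \emph{machine layer} holds a head and $d+1$ pebbles, numbered $0,\dots,d$,
each on its own track. The track of a pebble uses the symbols $\ra,\peb,\la$,
and the pairs of adjacent symbols allowed on it are
\[
  \ra\ra,\qquad \ra\peb,\qquad \peb\la,\qquad \la\la.
\]
So the track is either $\cdots\ra\ra\peb\la\la\cdots$, or constant, in which
case the pebble is said to be at $+\infty$ or $-\infty$. Each cell sees whether
the pebble is on it, to its left or to its right. The track of the head is the
same, with $\peb$ replaced by any state of $P\cup\{q_*\}$, where $q_*$ is new.
There is no constraint between tracks. Every configuration of this layer is
trivial.

Pebble $0$ never moves, and counter $j$ has value $n$ when pebble $j$ is $n$
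cells to the right of pebble~$0$. The \emph{target} of the head is pebble $j$
if its state carries an instruction on counter $j$, pebble $0$ in state
$\qout$, and pebble $1$ in state~$q_*$. If the head is at infinity, nothing
changes. If it is on a cell that does not hold its target, it moves one cell
towards the target. On the cell of its target, it acts according to its state.
\begin{itemize}
\item Instruction $\mathrm{inc}(j,q')$: it pushes pebble $j$ one cell to the
right and enters~$q'$.
\item Instruction $\mathrm{dec}(j,q',q'')$: if pebble $0$ is strictly to its
left, it pushes pebble $j$ one cell to the left and enters $q'$; otherwise it
enters~$q''$.
\item State $\qout$: if pebble $1$ is strictly to its right and pebbles
$2,\dots,d$ are on its cell, it emits a \emph{flash of value $1$}, moves one
cell to the right and enters $q_*$; otherwise nothing changes.
\item State $q_*$: it emits a \emph{flash of value $2$} and enters $\qin$.
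\end{itemize}
This is a rule of radius $1$, and it preserves the form of the tracks. A flash
takes place at the site occupied by the head just before it acts, so it can be
read on the symbol $a$ of that site. Let $\varphi(a)$ be the value of the flash,
with $\varphi(a)=0$ if there is none.

For $n\geq1$, let $R_n$ be the configuration with pebble $1$ on cell $n$, all
other pebbles on cell $0$, and the head on cell $0$ in state $\qout$.

\begin{lemma}\label{lem:round}
Start from $R_n$ at time $0$. The first two flashes have value $1$ at site
$(0,0)$ and value $2$ at site $(n,n)$. If $f(n)$ is undefined, there is no other
flash. Otherwise the next one occurs at some time $\tau(n)>n$, when the
configuration is $R_{f(n)}$. The partial function $\tau$ is computable.
\end{lemma}
\begin{proof}
The head flashes, walks to pebble $1$ in $n$ steps, and flashes again. It is
then in state $\qin$ with counters $(n,0,\dots,0)$, and it executes the counter
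machine without flashing. It reaches $\qout$ exactly when $f(n)$ is defined. The
counters are then $(f(n),0,\dots,0)$ with $f(n)\geq1$, and the head walks back
to pebble~$0$, which gives $R_{f(n)}$. One computes $\tau(n)$ by simulation.
\end{proof}

\begin{lemma}\label{lem:past}
Consider a past of the machine layer that contains infinitely many flashes. Up
to a shift, pebble $0$ is on cell $0$, and there are a chain $(n_k)$ and
integers $t_k\geq0$ with
\begin{equation}\label{eq:times}
  t_{k+1}=t_k+\tau(n_{k+1})
\end{equation}
such that the flashes are exactly those of value $1$ at the sites $(0,-t_k)$
and those of value $2$ at the sites $(n_k,-t_k+n_k)$. The last of these is
missing if $n_0>t_0$.
\end{lemma}
\begin{proof}
The head enters $q_*$ only by a flash of value $1$, and leaves it exactly by a
flash of value $2$, so the two values alternate. Both therefore occur infinitely
often, and pebbles $0$ and $1$ are not at infinity. Shift pebble $0$ to cell
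$0$, and let $-t_0>-t_1>\cdots$ be the times of the flashes of value~$1$. By the
rule for $\qout$, the configuration at time $-t_k$ is $R_{n_k}$ for some
$n_k\geq1$. Now apply Lemma~\ref{lem:round} at each of these times.
\end{proof}

\subsection{Recording the past}\label{ink}

We add an \emph{ink layer} $y\in\{0,1,2\}^\ZZ$, which has no effect on the
machine. Let $X$ be the set of pairs $(m,y)$, where $m$ is a configuration of
the machine layer and $y$ is arbitrary. Define $F(m,y)=(m',y')$, where $m'$ is
the successor of $m$ and
\[
  y'(i)=
  \begin{cases}
    0 & \text{if pebble $0$ is strictly to the right of $i$,}\\
    \max\{y(i-2),\,y(i-1),\,\varphi(m'(i))\} & \text{otherwise.}
  \end{cases}
\]
The map $F:X\to X$ has radius~$2$. In a past $c^t=(m^t,y^t)$, the ink is $0$ to
the left of pebble $0$ at all times. We distinguish two kinds of pasts.

\begin{lemma}\label{lem:few}
A configuration that has a past with finitely many flashes is trivial.
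\end{lemma}
\begin{proof}
Since $F$ preserves triviality, we may remove the last steps of the past and
assume that it has no flash. Then $y^t(i)=\max\{y^{t-1}(i-2),y^{t-1}(i-1)\}$ at
every site, both sides being $0$ to the left of pebble~$0$. Hence for every
$t\geq0$,
\[
  y^0(i)=\max\{y^{-t}(j): j\in[i-2t,\,i-t]\}.
\]
Let $a<i<b$ and take $t=b-a$. Then $[i-2t,i-t]$ is contained in the union of
$[a-2t,a-t]$ and $[b-2t,b-t]$, so $y^0(i)\leq\max\{y^0(a),y^0(b)\}$. The sets
$\{i:y^0(i)=0\}$ and $\{i:y^0(i)\leq1\}$ are thus intervals. So $y^0$ is
trivial, and $m^0$ always is.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=.8cm]
  \foreach \t/\n in {1.3/.5, 4/1.4}{
    \fill[black!15] (0,-\t) -- (\t,0) -- (2*\t,0) -- cycle;
    \fill[black!45] (\n,\n-\t) -- (\t,0) -- (2*\t-\n,0) -- cycle;
    \draw[thick] (0,-\t) -- (\n,\n-\t);
    \fill (0,-\t) circle (2pt);
    \fill (\n,\n-\t) circle (2pt);
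  }
  \draw[->] (0,-4.4) -- (0,.6) node[above] {time};
  \draw[->] (-.3,0) -- (8.7,0);
  \node[left] at (0,-4) {$-t_k$};
  \node[left] at (0,-1.3) {$-t_{k-1}$};
  \node[above] at (4,0) {$t_k$};
  \node[above] at (6.6,0) {$2t_k-n_k$};
  \node[above] at (8,0) {$2t_k$};
\end{tikzpicture}
\caption{Two pairs of flashes and their ink, with $1$ in light gray and $2$ in
dark gray. The light part at the right end of the $k$-th stain has
length~$n_k$.}
\label{fig:ink}
\end{figure}

\begin{lemma}\label{lem:many}
Suppose that $c^0$ has a past with infinitely many flashes, and let $x\in S$
correspond to its chain by~\eqref{eq:chain}. Then $c^0$ is constant on a left
half-line and Turing equivalent to~$x$. Every $x\in S$ arises in this way.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:past}. The ink is $0$ on negative cells,
which proves the first claim. As $m^0$ is computable, it suffices to compare
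$y^0$ with~$x$.

All flashes are on non-negative cells, so their ink is never erased, and after
$s$ steps the ink of a flash on cell $j$ covers $[j+s,j+2s]$. There is no other
ink: traced back for more than $i$ steps, the dependence of cell $i$ on earlier
ink reaches only negative cells. So for $t\leq0$,
\begin{equation}\label{eq:cones}
  y^t(i)=\max\{\varphi(m^{t-s}(j)) : s\geq0,\ j+s\leq i\leq j+2s\}.
\end{equation}
With the list of flashes of Lemma~\ref{lem:past}, this gives (see
fig.~\ref{fig:ink})
\begin{equation}\label{eq:stains}
  \{i:y^0(i)\geq1\}=\bigcup_{k}\,[t_k,2t_k],\qquad
  \{i:y^0(i)=2\}=\bigcup_{k}\,[t_k,2t_k-n_k].
\end{equation}
If the last flash of value $2$ is missing, the corresponding interval is empty.

\emph{The sequence $x$ computes $y^0$.} Given the two integers $\ell$ and $t_0$,
it computes $(n_k)$ by~\eqref{eq:chain} and the increasing sequence $(t_k)$
by~\eqref{eq:times}. It then computes $y^0(i)$ by~\eqref{eq:stains}, where only
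the indices with $t_k\leq i$ matter.

\emph{The ink $y^0$ computes $x$.} Call $k\geq1$ \emph{exposed} if
$t_{k+1}>2t_k+1$. Infinitely many $k$ are exposed: otherwise $t_k=O(2^k)$,
whereas $t_k\geq\tau(n_k)>n_k\geq3^k$ for $k\geq1$. By~\eqref{eq:stains}, the
cells $i>2t_0$ with $y^0(i)\neq0$ and $y^0(i+1)=0$ are exactly the cells $2t_k$
with $k$ exposed. For such a $k$, the inequality $t_k>t_{k-1}+n_k$ shows that
$2t_k-n_k$ exceeds both $t_k$ and $2t_{k-1}$. So $[2t_k-n_k,\,2t_k+1]$ meets no
interval $[t_h,2t_h]$ with $h\neq k$, and $y^0$ reads there
\[
  2\,\underbrace{1\cdots1}_{n_k}\,0.
\]
By scanning $y^0$ to the right of $2t_0$, we thus obtain
$n_k=\code{x|_{\ell+k}}$ for infinitely many~$k$. These are arbitrarily long
prefixes of~$x$.

Finally, let $x\in S$ and put $n_k=\code{x|_k}$. By Lemma~\ref{lem:round}, the
machine goes from $R_{n_{k+1}}$ to $R_{n_k}$. Joining these runs gives a past
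$(m^t)$ of $R_{n_0}$, with chain $(n_k)$ and $t_0=0$. Define the ink
by~\eqref{eq:cones}. It vanishes on negative cells and obeys the maximum rule,
so $(m^t,y^t)$ is a past for~$F$.
\end{proof}

\subsection{The automaton itself}\label{killer}

It remains to extend $F$ to arbitrary configurations. Let $\Sigma$ be the
alphabet of $X$, let $\#$ be a new \emph{killer state}, and put
$Q=\Sigma\cup\{\#\}$. Call a word over $Q$ \emph{legal} if it contains no $\#$
and all its adjacent pairs are allowed on every track. On each track, any symbol
has an allowed neighbor on either side, so every legal word extends to a
configuration of~$X$.

Let $\A$ be the CA of radius $2$ on $Q^\ZZ$ that applies the local rule of $F$
to legal words of length $5$, and outputs $\#$ on all others. It agrees with $F$
on~$X$.

\begin{lemma}\label{lem:killer}
Let $c\in\Omega(\A)$. Then $I=\{i:c(i)\neq\#\}$ is an interval. If it is not
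empty, $c$ agrees on $I$ with some $e\in\Omega(F)$.
\end{lemma}
\begin{proof}
Let $a\leq b$ be in $I$, let $t>b-a$, and write $c=\A^t(u)$. The state $\#$
spreads by two cells per step in both directions, so $\A(u)$ has no $\#$ on
$[a-2t+2,a+2t-2]$. Hence $u$ is legal on $[a-2t,a+2t]$, and likewise on
$[b-2t,b+2t]$. These intervals overlap, so $u$ is legal on $[a-2t,b+2t]$ and
agrees there with some $u'\in X$. Then $c$ agrees on $[a,b]$ with
$\A^t(u')=F^t(u')\in F^t(X)$. In particular $[a,b]\subseteq I$. The sets
$F^t(X)$ are compact and decreasing, so letting $t$ grow and $[a,b]$ exhaust $I$
yields~$e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemmas~\ref{lem:few} and~\ref{lem:many}, every configuration of $\Omega(F)$
is constant on a left half-line, and
\[
  \turdeg S\subseteq\turdeg\Omega(F)\subseteq\turdeg S\cup\{\zero\}.
\]
The set $\Omega(\A)$ contains $\Omega(F)$ and the uniform configuration in state
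$\#$, so all degrees of $\turdeg S\cup\{\zero\}$ occur in it.

Conversely, let $c\in\Omega(\A)$ be non-uniform, and take $I$ and $e$ as in
Lemma~\ref{lem:killer}. Far enough to the left, $c$ is equal either to $\#$ or
to $e$, so it is constant on a left half-line. If $I$ is bounded on the right,
$c$ is trivial. Otherwise $c$ and $e$ agree on a right half-line and each is
constant on a left half-line, so they are Turing equivalent. In all cases
$\turdeg c\in\turdeg S\cup\{\zero\}$.
\end{proof}

\section{Cantor-Bendixson rank of limit sets}\label{CB}

The \emph{Cantor-Bendixson derivative} of a compact space is obtained by
deleting its isolated points. Iterating this operation, with intersections at
limit ordinals, eventually empties any countable compact space. The number of
steps needed is its \emph{Cantor-Bendixson rank}. In~\cite[Section~5]{BCV14} an
exact formula is stated for the rank of the limit set built there. We do not
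compute the exact rank of ours, but a lower bound is immediate.

\begin{corollary}
The set $\Omega(\A)$ contains a homeomorphic copy of $S$. If $S$ is countable,
then so is $\Omega(\A)$, and its rank is at least that of~$S$.
\end{corollary}
\begin{proof}
Map $x\in S$ to the configuration built at the end of the proof of
Lemma~\ref{lem:many}. Its machine layer is $R_1$. Since $t_k\geq k$, its ink on
cell $i\geq0$ depends only on $x|_i$, so the map is continuous. It is injective
because the same decoding procedure recovers every $x$. As $S$ is compact, the
map is an embedding. Each Turing degree is countable, so the countability of
$\Omega(\A)$ follows from that of $S$ by Theorem~\ref{mainthm}. The bound on the
rank holds because derivatives preserve inclusion.
\end{proof}

\end{document}
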